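# Kleene wands without coproducts, and the equations they imply

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cockett and Lemay proved that traces on an extensive restriction category correspond bijectively to Kleene wands. We weaken the hypothesis of this theorem and strengthen its conclusion. Without coproducts, wands correspond to traces on a matrix completion whenever disjointness is associative, and this condition cannot be dropped. When domains have complements, the four wand axioms imply every equation valid for partial functions, including all iteration-theory identities. This gives a finite equational basis for partial functions under composition, antidomain, override and maximum iterate. Without complements, no finite set of valid equations implies even the power identities of iteration.

## 1. Introduction

A Kleene wand sends disjoint partial maps $f:X\to X$ and $g:X\to A$ to a map $f*g:X\to A$, read "iterate $f$ until $g$ applies". Wands are defined in any restriction category with an interference relation $\perp$ and binary disjoint joins. We call these **$\perp$-categories**. An **itegory** is a $\perp$-category with a wand. Section 2 recalls the definitions. We write $\mathsf{Par}$ for the category of sets and partial functions.

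### Previously known results

- The main theorem of Cockett and Lemay [CL, §9] says that, on an extensive restriction category, traces correspond bijectively to wands. They also sketch the construction of a trace on matrices over a *finitely disjoint* itegory, meaning one in which $f\perp h$ and $g\perp h$ imply $f\sqcup g\perp h$. They leave the relation to iteration theories for future work.
- In general, the trace axioms on coproducts do not imply the identities of iteration theories [BE93]. Adding an identity for every finite group suffices [És99], but no finite set of identities does [BE00]. Implications such as uniformity or Park induction also suffice [BE93, És97].
- For partial functions with composition, antidomain, override and maximum iterate, Jackson and Stokes axiomatised the *finite* representable algebras [JS]; see also [HJM, §3]. Adding the fixset operation makes the equational theory $\Pi^1_1$-hard [GJ].
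- The completeness theorems for guarded Kleene algebra with tests (GKAT) [S+] and its recent extension by non-local control flow [V+] use rules asserting uniqueness of solutions.

### New results

Call a $\perp$-category **associative** if its restriction idempotents satisfy
$$e_1\perp e_2\ \text{ and }\ e_1\sqcup e_2\perp e_3\quad\Longrightarrow\quad e_1\perp e_2\sqcup e_3 .$$
Extensive, finitely disjoint and classical $\perp$-categories are all associative. For associative $\mathbb X$, Section 3 defines an extensive restriction category $M(\mathbb X)$ of matrices.

**Theorem A.** Let $\mathbb X$ be a $\perp$-category.

1. $\mathbb X$ is associative if and only if it is a full subcategory of an extensive restriction category, with the induced restriction and disjointness.
2. If $\mathbb X$ is associative, restriction to $\mathbb X$ is a bijection from traces on $M(\mathbb X)$ to wands on $\mathbb X$.
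3. There is a non-associative itegory with no full and faithful $\perp$-preserving restriction functor into any traced extensive restriction category.

For extensive $\mathbb X$ we have $M(\mathbb X)\simeq\mathbb X$, and part 2 is the theorem of [CL].

A **folding** is a map $[\iota_{\varphi(1)},\dots,\iota_{\varphi(m)}]:X_{\varphi(1)}+\dots+X_{\varphi(m)}\to X_1+\dots+X_n$ with $\varphi$ surjective.

**Theorem B.** Let $\mathbb X$ be an associative itegory. Suppose that $\mathbb X$ is classical, or that its wand is uniform or inductive. Then the iteration operator on $M(\mathbb X)$ satisfies
$$S(\rho+1)=\rho s\quad\Longrightarrow\quad S^\dagger=\rho s^\dagger$$
for every folding $\rho$.

This is the weak functorial implication, which is known to imply all iteration-theory identities [BE93]. In the classical case, Theorem B assumes nothing about the wand beyond its four axioms.

Let $\mathcal L$ be the equational language of traced extensive restriction categories, and let $\mathcal L^c$ be its extension by complements of domains (Section 5).

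**Theorem C.** Every $\mathcal L^c$-equation valid in $\mathsf{Par}$ holds in every classical traced extensive restriction category. In particular, it holds in $M(\mathbb X)$ for every classical itegory $\mathbb X$.

Corollary 8 gives the resulting finite basis for algebras of partial functions.

**Theorem D.** For every finite set of $\mathcal L$-equations valid in $\mathsf{Par}$, some traced extensive restriction category satisfies them all but violates, for some prime $p$, the power identity
$$f^p*(g\sqcup fg\sqcup\dots\sqcup f^{p-1}g)=f*g .$$

Thus the equational theory of $\mathsf{Par}$ is finitely based with complements and not finitely based without them. Our languages can test the termination of programs, so Theorem C makes no claim about the axioms of GKAT.

## 2. Preliminaries

Composition is written in diagrammatic order and binds most tightly. We follow [CL].

A **restriction category** assigns to each $f:A\to B$ a map $\bar f:A\to A$ such that
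$$\bar ff=f,\qquad \bar f\bar g=\bar g\bar f,\qquad \overline{\bar gf}=\bar g\bar f,\qquad f\bar g=\overline{fg}f. \tag{R}$$
The maps $\bar f$ are the *restriction idempotents*, and $f\le g$ means $\bar fg=f$.

A **$\perp$-category** also has zero maps with $\bar0=0$ and a symmetric, downward closed relation $\perp$ on maps with a common domain, such that
$$1\perp0,\qquad f\perp f\Rightarrow f=0,\qquad f\perp g\Leftrightarrow\bar f\perp\bar g,\qquad f\perp g\Rightarrow hfk\perp hgk'.$$
Parallel maps $f\perp g$ must have a join $f\sqcup g$, preserved by precomposition. It follows that $f\perp g$ implies $\bar fg=0$, and that postcomposition and restriction preserve these joins [CL, §§3–4]. The category is **classical** if each restriction idempotent $e$ has a complement $e^c$, with $e\perp e^c$ and $e\sqcup e^c=1$.

A **wand** satisfies the following axioms, where $f\perp g$.

- **W1.** $f*g=g\sqcup f(f*g)$.
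- **W2.** $(f*g)h=f*gh$.
- **W3.** $kf*kg=k(fk*g)$, for $f:X\to Y$ and $k:Y\to X$.
- **W4.** If $f\perp f'$ and $f\sqcup f'\perp g$, then $(f*f')\perp(f*g)$ and $(f\sqcup f')*g=(f*f')*(f*g)$.

It is **uniform** if $hf'=fh$ and $hg'=g$ imply $h(f'*g')=f*g$. It is **inductive** if $fh\le h$ and $g\le h$ imply $f*g\le h$.

An **extensive restriction category** has restriction zeroes and finite coproducts with total injections. In addition, each $f:A\to B_1+\dots+B_n$ has a *decision* $\langle f\rangle:A\to nA$, satisfying
$$\langle f\rangle\nabla=\bar f,\qquad \langle f\rangle(f+\dots+f)=f(\iota_1+\dots+\iota_n).$$
We use its matrix calculus [CLa; CL, §§7–8]:

- Let $\iota_j^\circ=[0,\dots,1,\dots,0]$. A map $f$ is determined by its components $f_j=f\iota_j^\circ$, and is written as a row $(f_1\ \cdots\ f_n)$.
- The decision of $f$ is $(\bar f_1\ \cdots\ \bar f_n)$, and composition is matrix multiplication.
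- The category is a $\perp$-category in which $f\perp g$ exactly when the row $(f\ \ g)$ exists. For parallel maps, $f\sqcup g=(f\ \ g)\nabla$.

Traces on coproducts correspond bijectively to **iteration operators** [Se, Prop. 6.8]. These send $f:X\to X+A$ to $f^\dagger:X\to A$ and satisfy
$$f^\dagger=f[f^\dagger,1],\quad (f(1+h))^\dagger=f^\dagger h,\quad (kf)^\dagger=k(f(k+1))^\dagger,\quad f^{\dagger\dagger}=(f(\nabla+1))^\dagger. \tag{1}$$
We call these the fixpoint, naturality, dinaturality and diagonal axioms. In an extensive restriction category, an iteration operator gives the wand $f*g=(f\ \ g)^\dagger$ [CL, §9].

### Summable families

Finitely disjoint $\perp$-categories are clearly associative. In a classical one, $ee'=0$ implies $e'\le e^c$ and hence $e\perp e'$, so associativity holds there too.

In an associative $\perp$-category, the restriction idempotents on an object form a partial commutative monoid under $\sqcup$. Call a finite family $(f_i:A\to B_i)$ **summable** if $\bigsqcup_i\bar f_i$ is defined in this partial monoid. This can be stronger than pairwise disjointness.

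**Lemma 1.**

(a) A family partitioned into blocks is summable exactly when each block is summable and the blocks' joins of restrictions form a summable family.

(b) If $(f_i)_i$ and each $(g_{ij})_j$ are summable, so is $(f_ig_{ij})_{i,j}$.

(c) Parallel summable families have joins, preserved by restriction and by composition on either side.

(d) An extensive restriction category is associative, and its summable families are exactly its rows.

*Proof.* Part (a) is generalised associativity in a partial commutative monoid. Part (c) follows by induction from the binary case. Induction also shows that summability is downward closed and stable under precomposition. In (b), each block $(f_ig_{ij})_j$ is therefore summable, with join of restrictions at most $\bar f_i$, and (a) applies.

For (d), suppose $e_1\perp e_2$ and $e_1\sqcup e_2\perp e_3$. Composing the row $(e_1\sqcup e_2\ \ \ e_3)$ with $(e_1\ \ e_2)+1$ gives the row $(e_1\ \ e_2\ \ e_3)$. Composing further with $1+\nabla$ gives $(e_1\ \ \ e_2\sqcup e_3)$. This proves associativity. The same splitting and merging steps prove the last assertion by induction. ∎

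**Lemma 2.** In an associative itegory, let $(f,g_1,\dots,g_n)$ be summable, with $f$ an endomorphism. Then $(f*g_j)_j$ is summable, and
$$f*\bigsqcup_j g_jh_j=\bigsqcup_j(f*g_j)h_j .$$
In particular, $f*0=0$.

*Proof.* Put $e=\bigsqcup_j\bar g_j$ and $w=f*e$. By W2, $f*g=wg$ whenever $\bar g\le e$. Apply Lemma 1. ∎

## 3. Proof of Theorem A

### Matrices

We adapt the matrix construction of [CM, CL], replacing pairwise disjoint rows by summable rows.

Let $\mathbb X$ be associative. The objects of $M(\mathbb X)$ are finite lists of objects of $\mathbb X$. Its maps are matrices with summable rows, and
$$(FG)_{ik}=\bigsqcup_jF_{ij}G_{jk},\qquad \bar F=\operatorname{diag}\Big(\bigsqcup_j\overline{F_{ij}}\Big)_i .$$
By Lemma 1 this is a category. The first three axioms in (R) hold entrywise. For the fourth, let $d_j$ be the $j$th diagonal entry of $\bar G$. Disjointness within a row gives
$$(\overline{FG}F)_{ij}=\Big(\bigsqcup_l\overline{F_{il}d_l}\Big)F_{ij}=\overline{F_{ij}d_j}F_{ij}=F_{ij}d_j=(F\bar G)_{ij}.$$

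Concatenation gives coproducts with total injections. Block multiplication shows that $(\bar F_1\ \cdots\ \bar F_n)$ is a decision of $(F_1\ \cdots\ F_n)$. So $M(\mathbb X)$ is extensive. It contains $\mathbb X$ as the full subcategory of one-element lists, with the same disjointness. Together with Lemma 1(d), this proves A(1).

A trace on $M(\mathbb X)$ therefore restricts to a wand on $\mathbb X$. We show that each wand has exactly one extension.

### Uniqueness

Let $f=(f_0\ f_1\ \cdots\ f_n):X\to X+A_1+\dots+A_n$, with $X$ and the $A_j$ in $\mathbb X$. Naturality forces $f^\dagger\iota_j^\circ=f_0*f_j$. So the wand determines the trace over each one-element list. The vanishing axiom $\mathrm{Tr}^{X+Y}=\mathrm{Tr}^Y\circ\mathrm{Tr}^X$ then determines the trace over every list.

### Existence

We eliminate one variable at a time, as in the passage from scalar to vector iteration in [BE93].

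Let $S$ be a matrix whose row and column index sets may overlap, a shared index carrying the same object in both roles. Let $C$ be its set of columns. For a shared index $i$, define $\sigma_i(S):C\to C\setminus\{i\}$ to have row $i$ equal to $(S_{ii}*S_{ik})_{k\ne i}$ and to be the identity on the other rows. Lemma 2 shows that this is a map.

The **pivot** of $S$ at $i$ is $E_iS=S\sigma_i(S)$, so that
$$(E_iS)_{rk}=S_{rk}\sqcup S_{ri}(S_{ii}*S_{ik}).$$
By W1, row $i$ of $E_iS$ equals row $i$ of $\sigma_i(S)$.

**Lemma 3.** For distinct shared indices, $\sigma_i(S)\,\sigma_j(E_iS)=\sigma_j(S)\,\sigma_i(E_jS)$.

*Proof.* Both sides are the identity on rows other than $i$ and $j$. Fix a column $k\ne i,j$ and put
$$b=S_{ii}*S_{ij},\quad u=S_{ii}*S_{ik},\quad c=S_{jj}*S_{ji},\quad v=S_{jj}*S_{jk}.$$
Lemma 2 gives $b\perp u$ and $c\perp v$. By W4, Lemma 2 and W3, the $(j,k)$ entry of the left side is
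$$y=(S_{jj}\sqcup S_{ji}b)*(S_{jk}\sqcup S_{ji}u)=cb*(v\sqcup cu)=(cb*v)\sqcup c(bc*u).$$
The required disjointness holds because row $j$ of $E_iS$ is summable. By W1, the $(i,k)$ entry is
$$u\sqcup by=u\sqcup bc(bc*u)\sqcup b(cb*v)=(bc*u)\sqcup b(cb*v).$$
This pair of formulas is invariant under exchanging $(i,b,u)$ with $(j,c,v)$. ∎

So we may pivot on a set $I$ of shared indices in any order, obtaining $E_IS=S\sigma_I$. The matrix $\sigma_I$ depends only on the submatrix $S_I$ of rows in $I$, and it is the identity outside $I$. For $i\in I$, pivoting at $i$ first shows that $\sigma_I$ and $S\sigma_I$ have the same row $i$. Define $S_I^\dagger=S_I\sigma_I$. Then
$$E_IS=S[S_I^\dagger,1]. \tag{2}$$

We check the axioms (1).

*Fixpoint.* This is (2) with $S=S_I$.

*Naturality.* By Lemma 2, each pivot in $I$ commutes with postcomposition by a matrix acting on the columns outside $I$.

*Dinaturality.* Let $k:X\to Y$ and $f=(f_1\ f_2):Y\to X+A$. Consider
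$$\begin{pmatrix}0&k&0\\ f_1&0&f_2\end{pmatrix}:X+Y\to X+Y+A .$$
By (2), pivoting on $Y$ and then on $X$ leaves $(kf)^\dagger$ in the $X$-rows. The opposite order leaves $k(f(k+1))^\dagger$.

*Diagonal.* Let $f=(f_1\ f_2\ f_3):X\to X+X'+A$, where $X'$ is a copy of $X$. Consider
$$\begin{pmatrix}f_1&f_2&f_3\\ 1&0&0\end{pmatrix}:X+X'\to X+X'+A .$$
Pivoting on $X$ and then on $X'$ leaves $f^{\dagger\dagger}$ in the $X'$-rows. The opposite order leaves $(f(\nabla+1))^\dagger$.

The operator plainly extends the wand. This proves A(2).

For extensive $\mathbb E$, Lemma 1(d) shows that taking coproducts of lists is an equivalence $M(\mathbb E)\to\mathbb E$. Traces transport uniquely along it. Hence **in any traced extensive restriction category, the wand of block matrices can be computed by pivoting in any order.**

### A non-associative counterexample

Regard $\{1,2,3\}\times\mathbb N$ as three rays. Call a subset *small* if it is a finite subset of one ray, and *thin* if it meets some ray in a finite set.

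Let $\mathbb X$ have one object. Its maps are the ray-preserving partial functions that are finite-to-one or have thin domain. Put $f\perp g$ when the domains are disjoint and either one of them is small or their union is thin.

Finite-to-one maps pull small sets back to small sets and thin sets back to thin sets. Every preimage under a map with thin domain is thin. It follows that $\mathbb X$ is a $\perp$-category, with unions as joins.

The ordinary wand $f*g=\bigcup_nf^ng$ stays in $\mathbb X$. If $f$ has small domain, then $f*g$ extends $g$ at finitely many points. In the other cases $f*g$ has thin domain.

It remains to check the disjointness clause of W4. This is clear if the union of the three domains is thin. If $f\sqcup f'$ has small domain, so does $f*f'$. Otherwise $g$ has small domain, and so does one of $f,f'$. If $f$ does, then $f*g$ has small domain. If $f'$ does, the domains of $f*f'$ and $f*g$ together meet at most two rays. So $\mathbb X$ is an itegory.

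Let $f$ be the predecessor function on each ray, and let $e_i$ be the identity on $\{(i,0)\}$. The join $((\bar f\sqcup e_1)\sqcup e_2)\sqcup e_3$ is defined. Given a functor as in A(3), associativity in the target yields $f\perp e_1\sqcup e_2\sqcup e_3$ there. Since the functor is full and faithful, their wand gives $h\in\mathbb X$ with $e_i\le h$ and $fh\le h$. Then $h(i,n)=(i,0)$ for all $i,n$. This function is not in $\mathbb X$, which proves A(3). ∎

## 4. Proof of Theorem B

Say that a wand **prunes** if, for $f\perp g$ and every restriction idempotent $e$,
$$fe=efe\ \text{ and }\ g=eg\quad\Longrightarrow\quad f*g=fe*g. \tag{P}$$
Under the hypotheses of (P), W1 always gives $fe*g=e(fe*g)$.

**Lemma 4.** Uniform wands, inductive wands, and all wands on classical $\perp$-categories prune.

*Proof.* For a uniform wand, take $h=e$, $f'=fe$ and $g'=g$.

For an inductive wand, put $h=fe*g$. Then $g\le h$ and $fh=feh\le h$, so $f*g\le h$. Also $fe(f*g)\le f*g$ and $g\le f*g$, so $h\le f*g$.

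In the classical case put $c=e^c$. Then $cg=0$ and $cfe=0$, so $cf=cfc$. If $k\perp cf$ and $ck=0$, W3 gives
$$c(cf*k)=c(cfc*k)=cf*ck=0.$$
Apply this to $k=g$ and $k=ef$. By W4 and W1,
$$c(f*g)=c(cf*g)\sqcup c(cf*ef)(f*g)=0 .$$
Now split $f$ as $fe\sqcup fc$. By W4, W1 and W2,
$$f*g=(fe*g)\sqcup(fe*fc)\,c\,(f*g)=fe*g.\qquad ∎$$

**Lemma 5.** If the wand on an associative $\mathbb X$ prunes, so does the wand on $M(\mathbb X)$.

*Proof.* Let $S=(F\ \ G)$, and let the idempotent be $\operatorname{diag}(e_i)$. Put $e_k=1$ for the columns of $G$, and set $S'_{rk}=S_{rk}e_k$. The hypothesis says that $e_rS'_{rk}=S'_{rk}$. By W2 and (P), for $k\ne i$,
$$(S_{ii}*S_{ik})e_k=S'_{ii}*S'_{ik}=e_i(S'_{ii}*S'_{ik}).$$
Hence $(E_iS)_{rk}e_k=(E_iS')_{rk}$, and this entry is unchanged by precomposition with $e_r$. So both the hypothesis and the relation between $S$ and $S'$ survive a pivot. After all pivots, only columns with $e_k=1$ remain, and $S^\dagger=S'^\dagger$. ∎

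From now on we work in a traced extensive restriction category whose wand prunes.

Say that $F:nX\to mY$ **covers** $f:X\to Y$ if $F\nabla=\nabla f$. For a function $\tau:[n]\to[m]$ and a map $u:X\to Y$, define $\tau\otimes u:nX\to mY$ by $\iota_q(\tau\otimes u)=u\iota_{\tau(q)}$. Then $(\tau\otimes u)(\sigma\otimes v)=\tau\sigma\otimes uv$. If $(u_j)$ is summable, $\bigsqcup_j\tau_j\otimes u_j$ exists and covers $\bigsqcup_ju_j$.

Conversely, let $F$ cover $f$, with $n\ge1$. Each row of $F$ has join $f$. Put $f_\tau=\big(\prod_q\overline{F_{q,\tau(q)}}\big)f$. By Lemma 1 this family is summable, and $\bigsqcup_{\tau(q)=r}f_\tau=F_{qr}$. Thus
$$F=\bigsqcup_\tau\tau\otimes f_\tau,\qquad f=\bigsqcup_\tau f_\tau. \tag{3}$$

**Proposition 6.** If $F:nX\to nX$ covers $f$ and $f\perp g$, then $F*\nabla g=\nabla(f*g)$.

*Proof.* We separate permutations from non-bijective functions, in the spirit of the Krohn–Rhodes method of [És99]. Domains allow us to handle the permutations without group axioms.

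**Step 1: only permutations occur in (3).** We construct idempotents $d_\sigma$ meaning "the loop terminates, and the remaining run performs the permutation $\sigma$".

Let $\Gamma$ be the symmetric group on $[n]$, and let $r_\tau(\gamma)=\gamma\tau$. On the coproduct of copies of $X$ indexed by $\Gamma$, put
$$R=\bigsqcup_\tau r_\tau\otimes f_\tau,\qquad H=R*(1\otimes\bar g).$$
Each left translation of $\Gamma$ induces an automorphism commuting with $R$ and with $1\otimes\bar g$. By W2 and W3 it commutes with $H$. Therefore $H_{\gamma,\gamma\sigma}=H_{1,\sigma}$, and we call this map $h_\sigma$. By W1,
$$h_\sigma=\delta_\sigma\sqcup\bigsqcup_\tau f_\tau h_{\tau^{-1}\sigma},$$
where $\delta_1=\bar g$ and $\delta_\sigma=0$ for $\sigma\ne1$.

The idempotents $d_\sigma=\overline{h_\sigma}$ are summable, since they come from one row of $H$. Let $d$ be their join. The last display gives $\overline{f_\tau}\,d_{\tau\sigma}=\overline{f_\tau d_\sigma}$ and $\bar g\le d$. Hence
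$$d_{\tau\sigma}f_\tau=f_\tau d_\sigma,\qquad df_\tau=f_\tau d,\qquad dg=g. \tag{4}$$

Put $\Theta=\bigsqcup_\sigma\sigma\otimes d_\sigma$, $\Theta'=\bigsqcup_\sigma\sigma^{-1}\otimes d_\sigma$ and $D=1\otimes d$. Disjointness of the $d_\sigma$ and (4) give
$$\Theta\Theta'=\Theta'\Theta=D,\qquad F\Theta=\Theta(1\otimes f),\qquad \Theta\nabla=\nabla d .$$
Moreover $D$ commutes with $F$ and with $1\otimes f$, and $D\nabla g=\Theta\nabla g=\nabla g$. Using (P), W3 and (P) again,
$$\begin{aligned}F*\nabla g&=FD*\nabla g=\Theta(1\otimes f)\Theta'*\Theta\nabla g\\&=\Theta\big((1\otimes f)D*\nabla g\big)=\Theta\big((1\otimes f)*\nabla g\big).\end{aligned}$$
The matrix $1\otimes f$ is diagonal, so pivoting gives $(1\otimes f)*\nabla g=\nabla(f*g)$. Thus $F*\nabla g=\nabla d(f*g)$. Finally, $d(f*g)=f*g$ by (4) and (P).

**Step 2: the general case.** We induct on $n$, simultaneously for all objects. The case $n=1$ is trivial.

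Let $J$ be the set of non-bijective functions $\tau:[n]\to[n]$. Factor each as $\tau=\alpha_\tau\beta_\tau$ through $[n-1]$. Let $Y$ be the coproduct of copies of $X$ indexed by $J$, and put
$$U=\bigsqcup_{\tau\in J}\alpha_\tau\otimes f_\tau\iota_\tau:nX\to(n-1)Y,\qquad V=\bigsqcup_{\tau\in J}\beta_\tau\otimes\iota_\tau^\circ:(n-1)Y\to nX .$$
These cover $u=\bigsqcup_{\tau\in J}f_\tau\iota_\tau$ and $v=\nabla:Y\to X$ respectively. Both $V$ and $v$ are total.

Let $P$ be the permutation part of (3), covering a map $f_0$. Then $F=P\sqcup UV$ and $f=f_0\sqcup uv$. Put
$$U'=P*U,\qquad G'=P*\nabla g,\qquad u'=f_0*u,\qquad g'=f_0*g .$$
By W4 and W2, $U'V\perp G'$, and so $U'\perp G'$ because $V$ is total. The wand axioms now give
$$F*\nabla g=U'V*G'=G'\sqcup U'(VU'*VG').$$
In the same way, $f*g=g'\sqcup u'(vu'*vg')$.

By Step 1 and W2, $U'$ covers $u'$ and $G'=\nabla g'$. So $VU'$ covers $vu'$ with $n-1$ copies, and $VG'=\nabla vg'$. By induction,
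$$F*\nabla g=\nabla g'\sqcup U'\nabla(vu'*vg')=\nabla(f*g).\qquad ∎$$

To finish Theorem B, let $\rho:Y\to X$ be a folding with $F\rho=\rho f$, and let $f\perp g$. For large $n$ there are copairings of injections $i:Y\to nX$ and $r:nX\to Y$ with $ir=1$ and $r\rho=\nabla$. To obtain them, let $i$ place the summands of each fibre of $\rho$ in distinct copies of $X$, and let $r$ send each unused copy to any summand in the appropriate fibre.

Then $rFi$ covers $f$. By W3 and Proposition 6,
$$r(F*\rho g)=rFi*\nabla g=\nabla(f*g).$$
Precomposing with $i$ gives $F*\rho g=\rho(f*g)$. With Lemmas 4 and 5, this proves Theorem B. ∎

## 5. Terms and flowcharts

Types are finite sums of sort variables. A **letter** is a variable $a:A\to B_1+\dots+B_n$, where $A$ and the $B_j$ are sorts.

Terms of $\mathcal L$ are built from letters, identities, injections and zero maps by composition, copairing and $\dagger$, and by forming the **test** $\langle u\rangle$ of a term $u$ whose domain is a sort. The language $\mathcal L^c$ also has the test $u?=(\bar u\ \ \bar u^c)$. We call $u$ the *body* of the test.

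Restriction is definable as $\langle u\rangle\nabla$. Variables and tests on sums are obtained by copairing. It suffices to consider equations whose domain is a sort.

A **flowchart** with output $B_1+\dots+B_n$ is a finite set of sorted nodes with an entry node. A node is either an *exit*, labelled by some $j$ and of sort $B_j$, or is labelled by a letter, a test, or the zero map into the empty sum. In the latter cases it has one successor for each summand of its label's codomain.

Under an interpretation, let $Q$ be the coproduct of the sorts of the nodes. The labels and successors define $F:Q\to Q$, which is zero at exits. The exits define $G:Q\to\sum_jB_j$, which is zero elsewhere. The *value* at a node $q$ is $x_q=\iota_q(F*G)$.

The following normal form goes back to Elgot [El].

**Lemma 7.** Every term has a flowchart, using only letters and tests occurring in it, whose entry value equals the term under every interpretation.

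*Proof.* Induct on the term, allowing one entry for each input summand and, temporarily, nodes labelled by identities. Basic terms and tests are immediate. For copairing, take the disjoint union.

For composition, turn the exits of the first chart into identity nodes leading to the entries of the second. Pivoting on the second chart and applying W2 proves correctness.

For iteration, let $t=\varepsilon\big(F*(G_1\ \ G_2)\big)$, where $\varepsilon$ selects the entries. By W2–W4,
$$t^\dagger=\varepsilon(F*G_1)*\varepsilon(F*G_2)=\varepsilon\big((F*G_1\varepsilon)*(F*G_2)\big)=\varepsilon\big((F\sqcup G_1\varepsilon)*G_2\big).$$
This is the chart with the appropriate exits fed back to the entries.

Finally, remove identity nodes by pivoting. An identity node that is its own successor has value $1*0=0$ and becomes a zero node. ∎

## 6. Proof of Theorem C

If $\mathbb X$ is classical, so is $M(\mathbb X)$: complement the diagonal entries. So fix an interpretation in a classical traced extensive restriction category, and an equation $s=t$ valid in $\mathsf{Par}$. By Section 4, both (P) and the folding implication are available.

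We use atoms and minimisation as in Kleene algebra with tests [KS], and a tree construction like those for deterministic dynamic logic [BHP].

### Atoms and configurations

Fix flowcharts for $s$, $t$, and the bodies of all tests occurring in them. Write $x_{qj}$ for the components of $x_q$.

An **atom** of sort $A$ is a nonzero product obtained by choosing either $\overline{x_{qj}}$ or its complement, for every node $q$ of sort $A$ in these charts and every $j$. By Lemma 1, the atoms of a sort are summable with join $1$. An atom $\alpha$ decides each test $b$ of its sort in the charts: either $\alpha b=0$, or $\alpha b=\alpha\iota_j$ for a unique $j$.

An **edge** $\alpha\xrightarrow{a,j}\beta$ between atoms exists when $\alpha a_j\beta\ne0$. A **configuration** is a pair $(q,\alpha)$ consisting of a node and an atom of the same sort. Writing $q_j$ for the successors of $q$, the **moves** are:

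- $(q,\alpha)\to(q_j,\alpha)$, if $q$ is a test and $\alpha$ selects outcome $j$;
- $(q,\alpha)\to(q_j,\beta)$, if $q$ is labelled by a letter $a$ and $\alpha\xrightarrow{a,j}\beta$.

A sequence of moves from $(q,\alpha)$ to an exit records a path of edges starting at $\alpha$, together with an exit label. Let $L(q,\alpha)$ be the set of these records. The configuration is **live** if $L(q,\alpha)\neq\emptyset$, and **dead** otherwise.

For each chart, let $K$ be the matrix with entry $\alpha$ at $((q,\alpha),q)$ and zero elsewhere. Its transpose $K^\circ$ satisfies $K^\circ K=1$. By W3,
$$KFK^\circ*KG=K(F*G).$$
So the system $(KFK^\circ\ \ KG)$ has value $\alpha x_q$ at $(q,\alpha)$. Every nonzero entry of $KFK^\circ$ comes from a move.

Apply (P) with the idempotent that is $1$ on live configurations and $0$ on dead ones. It shows that deleting all moves into dead configurations changes no value, and that
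$$\alpha x_q=0\quad\text{whenever }(q,\alpha)\text{ is dead}. \tag{5}$$

**Claim 1.** $L(q,\alpha)$ contains a record with exit label $j$ if and only if $\alpha\le\overline{x_{qj}}$.

For the forward direction, induct on the number of moves. Exits and test moves are immediate from W1. For a letter move to $(q_k,\beta)$, induction gives $\beta\le\overline{x_{q_kj}}$, and W1 gives
$$\alpha x_{qj}\ge\alpha a_k\beta x_{q_kj}\ne0 .$$
Since $\alpha$ is an atom, $\alpha\le\overline{x_{qj}}$.

Conversely, if $\alpha\le\overline{x_{qj}}$, then (5) provides some record. Its exit label is $j$, by the forward direction and the disjointness of the components of $x_q$.

**Claim 2.** Every move from a live configuration leads to a live configuration.

A test configuration has at most one move, so that case is clear. For a letter move to $(q_k,\beta)$, put $e=\overline{\alpha a_k\beta}$. Claim 1 gives $0\ne e\le\alpha\le\overline{x_q}$. By W1,
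$$0\ne ex_q=\alpha a_k\beta x_{q_k}.$$
So $\beta x_{q_k}\ne0$, and (5) applies.

**Claim 3.** For nodes $q,q'$ in the disjoint union of the charts of $s$ and $t$, if $L(q,\alpha)=L(q',\alpha)$ then $\alpha x_q=\alpha x_{q'}$.

By (5) we may assume that both configurations are live, and delete the dead ones. A live test configuration has exactly one move, and no cycle consists only of live test configurations. Pivoting on these configurations therefore just redirects each incoming move to the first non-test configuration reached. That configuration has the same value and the same set $L$ as the test configurations skipped.

Let $S$ be the resulting system on live letter and exit configurations. Let $\rho$ be the folding that identifies configurations with equal $L$. We check that the row of $S(\rho+1)$ at a configuration $c$ depends only on $L(c)$.

The nonempty set $L(c)$ determines the atom $\alpha$ and the letter or exit label of $c$. For an exit labelled $j$, the row has the single entry $\alpha$ in output column $j$. For a letter $a$, the entry in the column of a class $L'$ is the join of the maps $\alpha a_j\beta$ such that $L'$ is the set of continuations in $L(c)$ of the first edge $\alpha\xrightarrow{a,j}\beta$.

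Thus $S(\rho+1)=\rho S'$ for some $S'$. Theorem B gives $S^\dagger=\rho S'^\dagger$, which proves the claim.

### A model in partial functions

Consider rooted trees whose vertices $v$ carry atoms $\lambda(v)$ and whose arcs carry edges between those atoms. We require at most one outgoing arc for each letter at each vertex. A **formal run** of a flowchart on such a tree follows arcs at letter nodes and uses $\lambda(v)$ to decide tests.

**Claim 4.** Every finite path of edges extends to such a tree, rooted at its start, in which the formal run from $(q,v)$ reaches an exit whenever $(q,\lambda(v))$ is live.

Start with the path, and treat the live pairs $(q,v)$ one at a time, scheduling them so that every pair ever created is treated. Follow the formal run in the current finite tree. By Claim 2 it stays live, so it cannot fail at a test, reach a zero node, or cycle through tests. Each letter takes it further from the root.

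So the run either exits or needs a missing arc. In the second case, the current configuration is live, and we attach a fresh path given by one of its records. The run now exits, and later additions do not affect it. The union of these finite trees proves the claim.

Such a tree gives an interpretation in $\mathsf{Par}$. A sort denotes the set of vertices of that sort. A letter $a$ sends a vertex along its arc labelled $(a,j)$, if there is one, into summand $j$.

By Claims 1 and 4, the formal run from $(q,v)$ exits with label $j$ exactly when $\lambda(v)\le\overline{x_{qj}}$. By induction on the nesting of tests, each test therefore has at $v$ the outcome predicted by $\lambda(v)$. Hence actual runs in this interpretation coincide with formal runs.

Let $q_s$ and $q_t$ be the entries of the charts of $s$ and $t$. Take a record $(\pi,j)\in L(q_s,\alpha)$, and extend $\pi$ by Claim 4. In the resulting interpretation, $s$ sends the root to the end of $\pi$, in summand $j$. So does $t$, because $s=t$ is valid in $\mathsf{Par}$. Paths in a tree are unique, so $(\pi,j)\in L(q_t,\alpha)$.

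By symmetry, $L(q_s,\alpha)=L(q_t,\alpha)$. Claim 3 gives $\alpha s=\alpha t$. Joining over all atoms gives $s=t$. ∎

### A finite basis for algebras of partial functions

For partial functions on a set, define:

- the *antidomain* $\neg x$, the identity on the points where $x$ is undefined;
- the *override* $x\triangleright y$, which applies $x$ where it is defined and $y$ elsewhere;
- the *maximum iterate* $x^\uparrow=\bigcup_nx^n(\neg x)$.

Write $\bar x=\neg\neg x$.

**Corollary 8.** The equational theory of partial functions in the signature $(\cdot,1,0,\neg,\triangleright,{}^\uparrow)$ has the following finite basis: the laws of a monoid with zero, the laws (R), the laws
$$\neg0=1,\qquad\neg1=0,\qquad\neg\neg\neg x=\neg x,\qquad(\neg x)x=0,$$
$$\bar x(x\triangleright y)=x,\qquad(\neg x)(x\triangleright y)=(\neg x)y,\qquad z(x\triangleright y)=zx\triangleright zy,$$
$$\bar x\triangleright\neg x=1,\qquad \bar xz\triangleright\bar yz\le z,$$
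and the three upper-star laws of [CL, §6], written with total operations:
$$x^\uparrow=\neg x\triangleright xx^\uparrow,\qquad(yx)^\uparrow y=y(xy)^\uparrow(\neg x),\qquad(x\triangleright y)^\uparrow=(x^\uparrow y)^\uparrow x^\uparrow .$$

*Proof.* These laws hold for partial functions, and $\le$ abbreviates an equation. In any model, put $x\perp y$ when $\bar xy=0$. This is an interference relation [CL, §3].

The laws give $0\triangleright w=w$. If $x\perp y$, then $\bar y=\bar y(\bar x\triangleright\neg x)=\bar y(\neg x)$. Hence $(\neg x)y=y$ and $y\le x\triangleright y$. The remaining override laws make $x\triangleright y$ the join of $x$ and $y$, stable under precomposition, and make $\neg x$ the complement of $\bar x$. So the model is a one-object classical $\perp$-category. For arbitrary $x,y$ we have $x\triangleright y=x\sqcup(\neg x)y$.

Put $x*y=x^\uparrow y$. Axiom W2 is immediate, and the last three laws give W1, W3 and W4. The second of them, with $y=1$, gives $x^\uparrow=x*\neg x$.

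In the matrix category, the operations are therefore the $\mathcal L^c$-terms
$$\neg x=x?\,[0,1],\qquad x\triangleright y=x?\,[x,y],\qquad x^\uparrow=(x?\,(x+1))^\dagger .$$
Apply Theorem C. ∎

## 7. Proof of Theorem D

We build a model $\mathbb C_p$ for each prime $p$, and show that any fixed valid equation holds in $\mathbb C_p$ for all large $p$. The use of a large prime follows the non-finite-basis argument for regular algebra in [Co].

### The category

A **modulus** is a positive integer prime to $p$. An object of $\mathbb C_p$ is a finite set $I$. Its points are the *finite points* $(i,n)$ with $n\in\mathbb N$, and the formal *infinite points* $(i,\omega+n)$ with $n\in\mathbb Z$, where $i\in I$.

An **$m$-class** consists of the points of both kinds with a given $i$ and a given residue of $n$ modulo $m$. A **tail** of a class omits finitely many of its finite points.

A map is a partial function sending finite points to finite points, for which there is a modulus $m$ such that on each $m$-class one of the following holds:

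- it is undefined at all infinite points;
- it is constant on a tail, with a finite value;
- it is a translation $(i,x)\mapsto(j,x+k)$ on a tail.

These maps are closed under composition, restriction, copairing, decisions, and unions of maps with disjoint domains. So they form an extensive restriction category in which $\perp$ means disjointness of domains.

For $z=(i,\omega+n)$ and large $k$, put $z[k]=(i,k!+n)$. If $f(z)$ is defined, then for all large $k$,
$$f(z[k])=\begin{cases}f(z)&\text{if }f(z)\text{ is finite},\\ f(z)[k]&\text{if }f(z)\text{ is infinite}.\end{cases} \tag{6}$$
Hence two maps that agree at finite points agree wherever both are defined.

### The wand

A sequence of infinite points is **good** if its terms include a progression $\{(i,\omega+n-kd):k\ge0\}$ for some modulus $d$. Changing finitely many terms does not affect goodness.

A point $z$ is **trapped** for an endomorphism $f$ if its $f$-orbit is an infinite sequence of infinite points. Let $m$ be a modulus for $f$. The $m$-classes of such an orbit eventually cycle, and each turn of the minimal cycle adds a fixed integer $\Delta$ divisible by $m$. Then
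$$\text{the orbit is good}\iff\Delta<0\text{ and }p\nmid\Delta. \tag{7}$$
Indeed, a progression of difference $d$ contains one of difference $md$ inside a single class, which forces $\Delta<0$ and $\Delta\mid md$. The converse is immediate.

For $f\perp g$, let $h=\bigcup_nf^ng$ be the ordinary wand. If $z$ has a good orbit, then $h$ is eventually constant or eventually undefined on the finite points of the $|\Delta|$-class of $z$. This is because a turn of the cycle is a translation by $\Delta$ on a tail and leaves $h$ unchanged. Define $f*g$ as follows:

- at untrapped points it equals $h$;
- at points with a good orbit it takes this eventual constant value, if there is one;
- elsewhere it is undefined.

All infinite points of a class follow the same sequence of classes. Refining a common modulus of $f$ and $g$ by the finitely many good values $|\Delta|$ shows that $f*g$ is a map. By (6) and the definition:

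> **(8)** For infinite $z$, $(f*g)(z)$ is defined exactly when $(f*g)(z[k])$ is defined for all large $k$ and the orbit of $z$ meets a finite point, meets the domain of $g$, or is good.

We verify the axioms. They hold at finite points. By (6), the disjointness clause of W4 then holds everywhere. It remains to compare definedness of the two sides at an infinite point $z$, and by (6) we may assume that both sides are defined at $z[k]$ for all large $k$.

For W1–W3, if $z$ is untrapped for the loop on the left, both sides are computed by the ordinary wand. If it is trapped, we use (8).

- For W1, the orbits of $z$ and $f(z)$ are simultaneously good.
- For W2, both sides are undefined if the orbit is not good. Otherwise $(f*g)(z)=(f*g)(z[k])$ for large $k$, and both are defined.
- For W3, the maps $k$ and $f$ carry the $kf$-orbit of $z$ and the $fk$-orbit of $k(z)$ into each other. They translate progressions lying within a class, so the two orbits are simultaneously good.

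For W4, applying W1 shows that both sides solve $y=g\sqcup(f\sqcup f')y$. So they agree at points untrapped for $f\sqcup f'$. At a trapped point we may move forward and assume that $z$ lies on the cycle of classes, for a modulus common to $f$, $f'$ and $f*f'$. There are two cases.

- *The cycle uses $f'$.* Move $z$ to just after an $f'$-step. Its $(f*f')$-orbit consists of the points just after $f'$-steps and has the same $\Delta$. Apply (7) and (8).
- *The cycle uses only $f$.* If the orbit is not good, the left side, $f*f'$ and $f*g$ are all undefined at $z$, and so is the right side. If it is good, the left side is defined. Also one of $f*f'$ and $f*g$ is eventually defined along $z[k]$, and so has a finite value at $z$. The right side is then defined by (8).

Thus $\mathbb C_p$ is a traced extensive restriction category.

On the one-element object, let $f$ be the predecessor function, undefined at $0$, and let $g$ be the identity on $\{0\}$. Then $(f*g)(\omega)=0$. The $f^p$-orbit of $\omega$ is trapped and not good. **So the $p$th power identity fails in $\mathbb C_p$.**

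### Valid equations hold for large $p$

Fix an $\mathcal L$-equation $s=t$ valid in $\mathsf{Par}$. Choose flowcharts for $s$, $t$ and the bodies of all their tests. Suppose that each has fewer than $p$ nodes. We show that $s=t$ holds in $\mathbb C_p$.

First consider any interpretation in $\mathsf{Par}$. Write $x\cdot w$ for the point reached from $x$ by a word $w$ of letters, forgetting the summand labels.

If a term $u$ is defined at $x$, let $T_u(x)$ be the prefix-closed set of words that its run evaluates. It consists of the prefixes of the executed word, together with $wT_v(x\cdot w)$ whenever a test $\langle v\rangle$ is met after executing $w$. We claim that
$$T_s(x)=T_t(x)\quad\text{whenever }s(x)\text{ is defined}. \tag{9}$$

To see this, make $T=T_s(x)$ into an interpretation. A word $w$ has the sort of $x\cdot w$. A letter $a$ sends $w$ to $wa$ if $wa\in T$, in the summand that $a$ selects at $x\cdot w$, and is otherwise undefined. Induction on the nesting of tests shows that $u$ is defined at $w$ exactly when it is defined at $x\cdot w$ and $wT_u(x\cdot w)\subseteq T$, and that the two runs then visit the same nodes. So $s$ is defined at the empty word. Hence $t$ is too, and $T_t(x)\subseteq T_s(x)$. Symmetry gives (9).

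Now fix an interpretation in $\mathbb C_p$. Its finite points form an interpretation in $\mathsf{Par}$, and terms have the same values there.

Let $z$ be infinite, and suppose that $u(z[k])$ is defined for all large $k$. A word is **used** by $(u,z)$ if it lies in $T_u(z[k])$ for infinitely many $k$. A word $w$ **stays infinite** if $z\cdot w$ is defined and infinite. Call $(u,z)$ **safe** if:

1. whenever $wa$ is used and $w$ stays infinite, $a$ is defined at $z\cdot w$;
2. every infinite word whose prefixes are all used and stay infinite traces a good sequence from $z$.

Points of different sorts are regarded as distinct.

**Lemma 9.** For each chosen chart $u$ and each such $z$, $u(z)$ is defined if and only if $(u,z)$ is safe.

*Proof.* Induct on the nesting of tests. Let $(q_0,z_0),(q_1,z_1),\dots$ be the infinite points in the orbit of $(\text{entry},z)$ under the chart's map $F$. Let $w_i$ be the word executed before step $i$.

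By (6), for each $i$ and all large $k$, the run from $z[k]$ begins with $(q_0,z_0[k]),\dots,(q_i,z_i[k])$. So no $q_i$ is a zero node. If $q_i$ is a test $\langle v\rangle$, then $v(z_i[k])$ is defined for large $k$, and $w_iw$ is used by $(u,z)$ whenever $w$ is used by $(v,z_i)$.

*Suppose that $(u,z)$ is safe.* Each such pair $(v,z_i)$ is then safe, so its test is defined by induction. Each letter met is defined by condition 1. The orbit therefore reaches an exit, reaches a finite point, or is trapped. In the first two cases, (8) applies.

In the trapped case, infinitely many letters are executed. Otherwise some $(q_i,z_i)$ would repeat, and the run from $z[k]$ would diverge for large $k$. By condition 2, the sequence $(z_i)$ is good.

Let $m$ be a modulus for $F$, and let $\Delta$ be the displacement of the orbit's cycle. Since $(z_i)$ is unbounded below, $\Delta<0$. Goodness also provides an $m$-class, in one sort, within which $(z_i)$ meets every residue modulo $p$ infinitely often. The chart has fewer than $p$ nodes, so fewer than $p$ classes of pairs $(q,x)$ lie over that class. If $p\mid\Delta$, each of them is eventually visited at only one residue modulo $p$, which is a contradiction. So the orbit is good by (7), and $u(z)$ is defined by (8).

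*Suppose that $u(z)$ is defined.* All letters and tests met at the points $(q_i,z_i)$ are then defined, and the bodies of these tests are safe there by induction. By (8), the orbit exits, reaches a finite point, or is good. In the last case $|w_i|\to\infty$ and $(z_i)$ is good.

Let $wa$ be used, with $w$ staying infinite. Its membership in $T_u(z[k])$ arises at a step where the word executed so far is a prefix of $w$. For large $k$, every such step is one of the finitely many steps $i$ above for which $w_i$ is a prefix of $w$. By the pigeonhole principle there is an $i$ such that either

- $w=w_i$ and $q_i$ is labelled $a$, or
- $q_i$ is a test $\langle v\rangle$ and $wa=w_iw'$, where $w'$ is a nonempty word used by $(v,z_i)$.

Both alternatives give condition 1.

For condition 2, let $\xi$ be an infinite word as specified there. If $w_i$ is a prefix of $\xi$ for infinitely many $i$, then $\xi$ traces the points $z_i$, which form a good sequence. Otherwise a single test step $i$ accounts for infinitely many prefixes of $\xi$. Used words are prefix-closed, so $\xi=w_i\xi'$ with every prefix of $\xi'$ used by $(v,z_i)$. Safety of $(v,z_i)$ shows that $\xi'$, and hence $\xi$, traces a good sequence. ∎

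The terms $s$ and $t$ agree at finite points. If either is defined at an infinite point $z$, then by (6) both are defined at $z[k]$ for large $k$. By (9), $(s,z)$ and $(t,z)$ use the same words, so one is safe exactly when the other is. Lemma 9 shows that both terms are defined at $z$, and (6) shows that their values agree.

Thus $s=t$ holds in $\mathbb C_p$. Given finitely many valid equations, choose one prime large enough for all of them. This proves Theorem D. ∎
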